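\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\af}{{\mathbb A}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\tx}{\tilde{X}}
\newcommand{\ti}{{\mathcal I}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\dte}{{\mathcal D}_{e,t}}
\newcommand{\vte}{\tx_{e,t}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cj}{{\mathcal J}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\sym}{Sym}

\begin{document}
\setcounter{section}{-1}

\title[Cohen-Macaulay embeddings of blowups]{An optimal bound for arithmetically Cohen-Macaulay embeddings of blowups}
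\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tx$ be the blowup of a nonsingular projective variety $X$ along a nonsingular subscheme $Z$ of codimension $r$, cut out by forms of degrees $d_1\ge d_2\ge\cdots$. H\`a proved that, under a necessary condition on $X$, the forms of degree $t$ vanishing to order $e$ along $Z$ give an arithmetically Cohen-Macaulay embedding of $\tx$ once $t$ passes a bound read from the resolution of a Rees algebra. We give a bound which depends only on $e$, on $d_1,\ldots,d_r$, and on the dimension and canonical class of $X$. For $X=\pp^n$ and $t>ed_1$, it reads $t\ge ed_1+d_2+\cdots+d_r-r$, and it drops by one if $\dim Z>0$. Both values are optimal for every $r\ge 2$, every $e$ and every choice of degrees. We also show that the smaller bound known for complete intersections fails for a nonsingular surface in $\pp^4$.
\end{abstract}
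\maketitle

\section{Introduction}

Let $X=\proj R$ be a nonsingular irreducible projective variety of dimension $n$, where $R$ is a standard graded $k$-algebra, and let $H$ be its hyperplane class. Let $Z\subset X$ be a nonsingular closed subscheme of pure codimension $r\ge1$, with saturated ideal $I$ and ideal sheaf $\ti$. Suppose that $Z$ is cut out, as a scheme, by forms of degrees $d_1\ge\cdots\ge d_s$. Write $\pi:\tx\to X$ for the blowup along $Z$, $E$ for the exceptional divisor, and $E_0=\pi^*H$. If $e>0$ and $t>ed_1$, the divisor $\dte=tE_0-eE$ is very ample, and its complete linear system maps $\tx$ onto a projective variety $\vte$. The subject of this paper is how large $t$ must be for $\vte$ to be arithmetically Cohen-Macaulay.

The question was first studied for fat points by Geramita, Gimigliano and Pitteloud \cite{ggp}. Conca, Herzog, Trung and Valla \cite{chtv} settled it for complete intersections of codimension $r\ge2$ in $\pp^n$: for $t>ed_1$, the exact condition is
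\begin{equation}\label{ci}
t\ge ed_1+d_2+\cdots+d_r-n.
\end{equation}
Cutkosky and Herzog \cite{ch} obtained an ineffective linear bound for more general centers. H\`a \cite[Theorem 0.1]{ha} then proved that $t>ed(I)+\delta(I)$ is sufficient, provided that $H^i(X,\calo_X)=0$ for $0<i<n$. Here $d(I)$ is the largest degree of a minimal generator of $I$, and $\delta(I)$ is computed from the bigraded minimal free resolution of the Rees algebra of $I$. H\`a and Trung \cite{ht} replaced $\delta(I)$ by constants defined through local cohomology, in particular that of all the powers of $I$. They asked for a bound in terms of the degrees $d_i$.

For $X=\pp^n$, the vanishing theorem of Bertram, Ein and Lazarsfeld \cite{bel} controls the higher cohomology in the range (\ref{ci}), so the difficulty is projective normality. The closest earlier result is the saturation theorem of Ein, H\`a and Lazarsfeld \cite{ehl}. It yields a bound involving the $n+1$ largest degrees, which is good when the codimension is large but grows with $n$ (Remark \ref{final}).

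In the first section we prove a bound which involves only $d_1,\ldots,d_r$ and holds on any $X$. Choose an integer $\kappa$ such that $\kappa H-K_X$ is nef, and put
\begin{equation}\label{theta}
\mu=\max\{\dim Z,1\},\qquad \theta=\kappa+\max\{n,\ d_2+\cdots+d_r+\mu\}.
\end{equation}

\begin{thm}[Theorem \ref{CM}]
Let $e>0$ and $t\ge ed_1+\max\{\theta,1\}$. Then $\dte$ is normally generated, and $\vte$ is arithmetically Cohen-Macaulay if and only if $H^i(X,\calo_X)=0$ for $0<i<n$. The same is true if $Z$ is only a local complete intersection with finitely many singular points.
\end{thm}

In projective space, the ambient dimension cancels out.

\begin{cor}[Corollary \ref{pn}]\label{intropn}
Let $X=\pp^n$, $e>0$ and $t>ed_1$. Then $\vte$ is arithmetically Cohen-Macaulay whenever
\[
t\ge\begin{cases} ed_1+d_2+\cdots+d_r-r&\text{if }\dim Z=0,\\
ed_1+d_2+\cdots+d_r-r-1&\text{if }\dim Z>0.\end{cases}
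\]
\end{cor}

For instance, suppose that $Z\subset\pp^n$, $n\ge3$, has codimension two and is cut out by any number of forms of degree $d\ge4$. The corollary requires $t\ge ed+d-3$, whereas the bound derived from \cite{ehl} is $t\ge ed+n(d-1)/2$.

The proof does not estimate saturation degrees. We restrict the multiplication maps, one equation at a time, to the zero scheme $T\subset\tx$ of $r$ general equations of $Z$. This is a resolution of a general link of $Z$, a construction used by Niu \cite{niu} to study singularities and regularity of links. The map $T\to X$ need not be an embedding. We show, however, that its double point scheme is empty or nonsingular of dimension $\dim T-2$. This is enough to apply on $T$ the methods for adjoint bundles of \cite{bel} and of Ein and Lazarsfeld \cite{el}.

In the second section we examine optimality. Complete intersections of dimensions $0$ and $1$ show that neither line of Corollary \ref{intropn} can be lowered, for any $r\ge2$, any $e$ and any degrees (Proposition \ref{sharp}). One might still hope that (\ref{ci}) is sufficient for every nonsingular $Z\subset\pp^n$. The corollary proves this when $\dim Z\le1$. For surfaces it is false, and our bound is again attained.

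\begin{thm}[Theorem \ref{HM}]
There is a nonsingular surface $Z\subset\pp^4$, cut out by three quintics, such that for all $e>0$ and $t>5e$, the variety $\vte$ is arithmetically Cohen-Macaulay if and only if $t\ge5e+2$.
\end{thm}

We also extend the regularity bound of \cite{ha} to the new range (Theorem \ref{reg}). We do not determine the best bound for a fixed value of $\dim Z\ge3$.

The field $k$ is always algebraically closed of characteristic zero.

\section{Cohen-Macaulayness}

We begin by fixing terminology. A very ample divisor $L$ on a projective variety $Y$ of positive dimension is \emph{normally generated} if $\sym^hH^0(Y,L)\to H^0(Y,hL)$ is onto for all $h\ge0$. The image of $Y$ under $|L|$ is \emph{arithmetically Cohen-Macaulay} exactly when $L$ is normally generated and $H^i(Y,hL)=0$ for $0<i<\dim Y$ and all $h\in\zz$. We shall use the Kawamata-Viehweg theorem \cite[Theorem 4.3.1]{laz}: if $Y$ is nonsingular and $N$ is nef and big, then $H^i(Y,K_Y+N)=0$ for $i>0$.

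Let $X$, $R$, $H$ and $\kappa$ be as in the introduction. From now on, $Z$ is a local complete intersection of pure codimension $r\ge1$ with finite singular locus, and $m=n-r$. Let $g_1,\ldots,g_s\in R$ be forms of degrees $d_1\ge\cdots\ge d_s\ge1$ which generate $\ti$. Repeating $g_r$ if $s=r$, we assume $s>r$. Define $\mu$ and $\theta$ by (\ref{theta}), and put
\[ \sigma=d_1+\cdots+d_r,\qquad D_i=d_iE_0-E. \]
We regard $g_i$ as a section of $D_i$. These sections have no common zero on $\tx$. The system $|D_1|$ embeds $\tx$ in the product of $X$ with a projective space, so $\dte=(t-ed_1)E_0+eD_1$ is very ample for $e>0$ and $t>ed_1$.

The variety $\tx$ is a local complete intersection, $E$ is a $\pp^{r-1}$-bundle over $Z$, and $K_{\tx}=\pi^*K_X+(r-1)E$. Moreover,
\begin{equation}\label{push}
R\pi_*\calo_{\tx}(-eE)=\begin{cases}\ti^e&\text{if }e\ge0,\\ \calo_X&\text{if }1-r\le e\le0.\end{cases}
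\end{equation}
These facts are standard. Locally on $X$, they follow by flat base change from the blowup of the origin in $\af^r$.

We also need double point schemes (cf.\ \cite[\S9.3]{ful}). For a nonsingular variety $U$, let $W(U)\to U\times U$ be the blowup of the diagonal, with exceptional divisor $G$. A point of $W(U)$ determines a subscheme $\xi\subset U$ of length two. Let $\phi$ be a morphism from $U$ to a projective space $\pp$. The ideal of the diagonal of $\pp\times\pp$ pulls back to an ideal of the form $\calo(-G)\cdot\mathfrak b$ on $W(U)$. The \emph{double point scheme} $\Sigma(U)$ is the subscheme defined by $\mathfrak b$. Its points are those for which $\xi$ is a subscheme of a fiber of $\phi$. If $T\subset U$ is closed and nonsingular, then $W(T)\subset W(U)$ and $G$ restricts to the exceptional divisor of $W(T)$. Hence, as schemes,
\begin{equation}\label{restrict}
\Sigma(T)=\Sigma(U)\cap W(T).
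\end{equation}
For subvarieties of $\tx$, we take $\phi$ to be $\pi$ followed by $X\subset\pp(R_1)$.

The following form of Bertini's theorem is convenient when the degrees $d_i$ are unequal.

\begin{lemma}\label{bertini}
Let $\cf$ be a vector bundle of rank $\rho$ on an equidimensional quasi-projective scheme $Q$, and let $a\mapsto f_a$ be an affine-linear map from an affine space $\af$ to $H^0(Q,\cf)$. Suppose that, for each closed point $q\in Q$, the map $a\mapsto f_a(q)$ is surjective if it takes the value $0$. Then, for general $a$, the zero scheme of $f_a$ is empty or of pure dimension $\dim Q-\rho$, and it is nonsingular if $Q$ is.
\end{lemma}

\begin{proof}
By the Jacobian criterion, the universal zero scheme in $\af\times Q$ is smooth over $Q$ of relative dimension $\dim\af-\rho$. Apply generic flatness and generic smoothness to its projection to $\af$.
\end{proof}

For $1\le i\le r$, choose general forms $a_{il}\in R_{d_i-d_l}$, $i<l\le s$, and set
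\[ f_i=g_i+\sum_{l>i}a_{il}g_l\in H^0(\tx,D_i). \]
Let $Y_j\subset\tx$ be the zero scheme of $f_1,\ldots,f_j$. This gives a chain
\[ \tx=Y_0\supset Y_1\supset\cdots\supset Y_r=T. \]

\begin{lemma}\label{flag}
The following statements hold, where any of the schemes may be empty.
\begin{enumerate}
\item For $0\le j\le r$, $Y_j$ has pure dimension $n-j$, and $D_{j+1}|_{Y_j}$ is globally generated.
\item $T$ is nonsingular.
\item $\Sigma(T)$ is nonsingular of pure dimension $m-2$. In particular, $\pi$ maps each component of $T$ birationally onto its image.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (1)} The definition of the $f_i$ is triangular. Thus, for any choice of the $a_{il}$, the restrictions of $g_1,\ldots,g_j$ to $Y_j$ are combinations of $g_{j+1},\ldots,g_s$ with coefficients in $R$. It follows that at each $y\in Y_j$ some $g_l$ with $l>j$ is nonzero. As $d_l\le d_{j+1}$, the divisor $D_{j+1}$ is globally generated on $Y_j$. Also, by varying $a_{1l},\ldots,a_{jl}$ we can give $f_1,\ldots,f_j$ arbitrary values at $y$. So Lemma \ref{bertini} applies to $(f_1,\ldots,f_j)$, on $\tx$ and on any equidimensional subscheme of it. This gives the dimension of $Y_j$.

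{\bf (2)} The set $\pi^{-1}(\sing Z)$ is a finite union of fibers of dimension $r-1$, and its complement $U$ in $\tx$ is nonsingular. By Lemma \ref{bertini}, $T$ lies in $U$ and is nonsingular.

{\bf (3)} We first show that $\Sigma(U)$ is nonsingular of pure codimension $m+2$ in $W(U)$. Since $\pi$ is an isomorphism off $E$, every point of $\Sigma(U)$ lies over a pair $(y,y')$ with $\pi(y)=\pi(y')\in Z$. Take local coordinates $z_1,\ldots,z_m,u_1,\ldots,u_r$ on $X$ such that the $u_i$ define $Z$. After a linear change of the $u_i$, both $y$ and $y'$ lie in the chart $u_i=u_1w_i$, $2\le i\le r$. Use primes for functions on the second factor. The diagonal of $X$ pulls back to the ideal
\[ \big(z_1-z_1',\ldots,z_m-z_m',\ u_1-u_1',\ u_1(w_2-w_2'),\ldots,u_1(w_r-w_r')\big). \]
Near a point of $W(U)$ over $(y,y')$, one of the differences $z_i-z_i'$, $u_1-u_1'$, $w_i-w_i'$ is a local equation $\gamma$ of $G$. (It is a unit if $y\ne y'$.) If $\gamma$ is of one of the first two kinds, then $\mathfrak b$ is the unit ideal. Otherwise
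\[ \mathfrak b=\Big(\frac{z_1-z_1'}{\gamma},\ldots,\frac{z_m-z_m'}{\gamma},\ \frac{u_1-u_1'}{\gamma},\ u_1\Big). \]
These $m+2$ functions are part of a coordinate system on $W(U)$. Thus $\Sigma(U)$ is nonsingular of pure dimension $2n-m-2=m+2r-2$.

Let $\cf=\bigoplus_{i=1}^r\calo_U(D_i)$, with its section $f=(f_1,\ldots,f_r)$. Let $\cf^{[2]}$ be the tautological bundle of rank $2r$ on $W(U)$, whose fiber at $\xi$ is $H^0(\xi,\cf|_\xi)$. It has a section $f^{[2]}$ with value $f|_\xi$ at $\xi$. In local trivializations, the components of $f^{[2]}$ are $f_i$ and $(f_i-f_i')/\gamma$. By (2), the $f_i$ are part of a coordinate system along $T$, so the zero scheme of $f^{[2]}$ is the strict transform $W(T)$ of $T\times T$. By (\ref{restrict}), $\Sigma(T)$ is the zero scheme of $f^{[2]}$ on $\Sigma(U)$.

It remains to check the hypothesis of Lemma \ref{bertini} for this section. A point of $\Sigma(U)$ gives a subscheme $\xi$ of a fiber $\pi^{-1}(z)\simeq\pp^{r-1}$. Trivialize $\calo_X(1)$ at $z$. Since the $g_l$ generate $\ti$, they span the linear forms on this fiber, and therefore they span $H^0(\xi,\calo_\xi(1))$. The $a_{il}$ are constant on $\xi$. If $f|_\xi=0$ for some choice of the $a_{il}$, it follows that $g_{r+1},\ldots,g_s$ already span $H^0(\xi,\calo_\xi(1))$. The values at $z$ of the $a_{il}$ with $i\le r<l$ can be chosen freely, so $f|_\xi$ then takes every value in $H^0(\xi,\cf|_\xi)$.

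Hence $\Sigma(T)$ is nonsingular of pure dimension $(m+2r-2)-2r=m-2$. Finally, $\pi|_T$ is injective and unramified away from the projection of $\Sigma(T)$ to $T$, which proves the last assertion.
\end{proof}

Since $\tx$ is Cohen-Macaulay, part (1) shows that the Koszul complex of $f_1,\ldots,f_j$ resolves $\calo_{Y_j}$, and that for $j<r$ there are exact sequences
\begin{equation}\label{ladder}
0\to\calo_{Y_j}(-D_{j+1})\xrightarrow{\,f_{j+1}\,}\calo_{Y_j}\to\calo_{Y_{j+1}}\to0.
\end{equation}
For $j=0$ and $Z$ nonsingular, the next lemma is the vanishing theorem of \cite{bel}. We need it on each $Y_j$.

\begin{lemma}\label{vanishing}
Let $0\le j\le r$ and $e\ge0$, with $e\ge1$ if $j=r$. Let $B$ be a divisor on $X$ such that
\[ B_0=B-K_X-\big(\sigma+(e-1)d_{j+1}\big)H \]
is ample. Then $H^i(Y_j,\pi^*B-eE)=0$ for $i>0$. If $e=0$, the map $H^0(X,B)\to H^0(Y_j,\pi^*B)$ is onto.
\end{lemma}

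\begin{proof}
We use descending induction on $j$ and, for fixed $j$, induction on $e$. Adjunction gives
\begin{equation}\label{KT}
K_T=(\pi^*K_X+\sigma E_0-E)|_T.
\end{equation}
So for $j=r$, the divisor in question is $K_T+(\pi^*B_0+(e-1)D_{r+1})|_T$. The second summand is nef and big on each component of $T$ by Lemma \ref{flag}, and the Kawamata-Viehweg theorem applies.

Suppose $j<r$ and $e=0$. The terms of the Koszul resolution of $\calo_{Y_j}(\pi^*B)$ are sums of the line bundles
\[ \calo_{\tx}\big(\pi^*(B-d_SH)+|S|E\big),\qquad S\subseteq\{1,\ldots,j\},\quad d_S=\sum_{i\in S}d_i. \]
As $|S|\le r-1$, such a bundle has the same cohomology as $B-d_SH$ on $X$, by (\ref{push}). As $d_S\le\sigma-d_{j+1}$, its higher cohomology vanishes by Kodaira's theorem. Both assertions follow.

Suppose $j<r$ and $e\ge1$. The hypothesis holds for $(j,\,e-1,\,B-d_{j+1}H)$. It also holds for $(j+1,e,B)$, because $d_{j+2}\le d_{j+1}$. We conclude by twisting (\ref{ladder}) with $\pi^*B-eE$.
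\end{proof}

We now turn to multiplication maps. For embeddings, the following lemma is known; see \cite{bel}, \cite[\S3]{el} and the duality and vanishing theorems of \cite{gr}. The point here is that those arguments tolerate a small double point scheme.

\begin{lemma}\label{mult}
Let $Y$ be a nonsingular irreducible projective variety of dimension $q\ge1$, let $\phi:Y\to\pp(V)$ be a morphism, and write $H$ for the pull-back of a hyperplane. Suppose that $\Sigma(Y)$ is empty or nonsingular of pure dimension $q-2$. Let $L$ and $L'$ be nef divisors such that $N=L-K_Y-qH$ and $N'=L'-K_Y-qH$ are nef. Then the following maps are onto:
\begin{enumerate}
\item $V\otimes H^0(Y,L)\to H^0(Y,L+H)$;
\item $H^0(Y,L)\otimes H^0(Y,L')\to H^0(Y,L+L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\phi$ is injective and unramified outside a subset of codimension at least two. In particular, $H$ is nef and big. Replace $V$ by its image in $H^0(Y,H)$, and write $\dim V=\rho+1$, so that $\rho\ge q$.

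If $\rho=q$, the Jacobian determinant of $\phi$ vanishes on no divisor, hence nowhere. Then $\phi$ is \'etale, proper and birational, so $Y\simeq\pp^q$. Both statements are clear in this case, because $L$ and $L'$ are nef. Assume from now on that $\rho>q$.

{\bf (1)} Let $M$ be the kernel of $V\otimes\calo_Y\to\calo_Y(H)$. It has rank $\rho$ and determinant $\calo_Y(-H)$. It suffices to show that $H^1(M(L))=0$. Consider the exact sequences
\[ 0\to(\wedge^{i+1}M)(L-iH)\to\wedge^{i+1}V\otimes\calo_Y(L-iH)\to(\wedge^iM)(L-(i-1)H)\to0. \]
For $1\le i\le q-1$ we have $H^i(Y,L-iH)=0$, by the Kawamata-Viehweg theorem. So the connecting maps embed $H^1(M(L))$ in $H^q\big((\wedge^qM)(K_Y+H+N)\big)$. This group is dual to
\[ H^0\big((\wedge^qM^*)(-H-N)\big)=H^0\big((\wedge^{\rho-q}M)(-N)\big)\subseteq\wedge^{\rho-q-1}V\otimes H^0(M(-N)). \]
If $N$ is not linearly equivalent to $0$, then $H^0(Y,-N)=0$ because $N$ is nef, and so $H^0(M(-N))=0$. If it is, then $H^0(M(-N))=H^0(M)=0$ because $V\subseteq H^0(Y,H)$.

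{\bf (2)} Let $\Delta$ be the diagonal, and let the subscripts $1,2$ denote pull-backs from the two factors. It suffices to show that
\begin{equation}\label{diag}
H^1\big(Y\times Y,\ti_\Delta(L_1+L_2')\big)=0.
\end{equation}
Let $W'\to W(Y)$ be the blowup along $\Sigma(Y)$, and let $G'$ be its exceptional divisor ($G'=0$ if $\Sigma(Y)$ is empty). We keep the letter $G$ for the pull-back of $G$. The center is nonsingular of codimension $q+2$, so $W'$ is nonsingular and
\[ K_{W'}=(K_Y)_1+(K_Y)_2+(q-1)G+(q+1)G'. \]
The diagonal of $\pp(V)\times\pp(V)$ is cut out by the sections $v\otimes v'-v'\otimes v$, with $v,v'\in V$. Therefore these sections generate the divisor $F=H_1+H_2-G-G'$ on $W'$. The morphism they define sends a general pair $(y,y')$ to the Pl\"ucker point of the line through $\phi(y)$ and $\phi(y')$. Since $\rho>q$, the variety $\phi(Y)$ is not a linear space, so this line meets it in a finite set. The morphism is thus generically finite, and $F$ is nef and big.

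By the Kawamata-Viehweg theorem, the divisor
\[ K_{W'}+qF+N_1+N_2'=L_1+L_2'-G+G' \]
has no higher cohomology. By (\ref{push}), applied to each of the two blowups, the derived direct image of $\calo_{W'}(G'-G)$ on $Y\times Y$ is $\ti_\Delta$. This proves (\ref{diag}).
\end{proof}

\begin{pro}\label{normal}
Let $e,e'\ge0$, $t\ge ed_1+\max\{\theta,0\}$ and $t'\ge e'd_1+\max\{\theta,0\}$. Then the maps
\begin{align*}
R_1\otimes H^0(X,\ti^e(t))&\to H^0(X,\ti^e(t+1)),\\
H^0(X,\ti^e(t))\otimes H^0(X,\ti^{e'}(t'))&\to H^0(X,\ti^{e+e'}(t+t'))
\end{align*}
are onto.
\end{pro}

\begin{proof}
For $0\le j\le r$, write $\Gamma_j(e,t)=H^0(Y_j,tE_0-eE)$. Call a pair $(e,t)$ \emph{$j$-admissible} if $e\ge0$, with $e\ge1$ when $j=r$, and
\[ t-ed_{j+1}\ge\max\{0,\kappa+n\},\qquad t-(e-1)d_{j+1}\ge\kappa+\sigma+\mu. \]
For $j=0$, these inequalities say exactly that $t\ge ed_1+\max\{\theta,0\}$. In view of (\ref{push}), it is enough to prove that, for all $j$ and all $j$-admissible pairs $(e,t)$ and $(e',t')$,
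\begin{align}
R_1\cdot\Gamma_j(e,t)&=\Gamma_j(e,t+1),\label{one}\\
\Gamma_j(e,t)\cdot\Gamma_j(e',t')&=\Gamma_j(e+e',t+t').\label{two}
\end{align}
We argue by descending induction on $j$.

Let $j=r$. We may treat each component of $T$ separately, and both equalities are obvious if $m=0$. Let $m\ge1$ and $L=(tE_0-eE)|_T$. On $T$ we have $L=eD_{r+1}+(t-ed_{r+1})E_0$ and, by (\ref{KT}),
\begin{align*}
L-K_T-mE_0={}&\pi^*(\kappa H-K_X)+(e-1)D_{r+1}\\
&+\big(t-(e-1)d_{r+1}-\kappa-\sigma-m\big)E_0.
\end{align*}
Both divisors are nef by Lemma \ref{flag}(1), and the same holds for $(e',t')$. By Lemma \ref{flag}(3) we can apply Lemma \ref{mult}, which gives (\ref{one}) and (\ref{two}).

Now let $j<r$. If $(e,t)$ is $j$-admissible and $e\ge1$, then $(e-1,t-d_{j+1})$ is $j$-admissible and $(e,t)$ is $(j+1)$-admissible. Since $\mu\ge1$, Lemma \ref{vanishing} applies to all admissible pairs, with $B=tH$. Hence (\ref{ladder}) shows that
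\begin{equation}\label{lift}
\Gamma_j(e,t)\to\Gamma_{j+1}(e,t)\quad\text{is onto}
\end{equation}
for every $j$-admissible pair with $e\ge1$.

We prove (\ref{one}) by induction on $e$. For $e=0$ we have $t\ge\max\{0,\kappa+n\}$. Lemma \ref{mult}(1), applied to the embedding $X\subset\pp(R_1)$, gives $R_1\cdot H^0(X,tH)=H^0(X,(t+1)H)$. This space maps onto $\Gamma_j(0,t+1)$ by Lemma \ref{vanishing}, so (\ref{one}) holds. For $e\ge1$, take $x\in\Gamma_j(e,t+1)$. By (\ref{lift}) and by (\ref{one}) for $j+1$, we can subtract an element of $R_1\cdot\Gamma_j(e,t)$ so that $x$ vanishes on $Y_{j+1}$. Then, by (\ref{ladder}) and the induction on $e$,
\[ x\in f_{j+1}\Gamma_j(e-1,t+1-d_{j+1})=f_{j+1}R_1\cdot\Gamma_j(e-1,t-d_{j+1})\subseteq R_1\cdot\Gamma_j(e,t). \]

We prove (\ref{two}) by induction on $e+e'$. If $e'=0$, then $t'\ge0$, and repeated use of (\ref{one}) gives $\Gamma_j(e,t+t')=R_{t'}\cdot\Gamma_j(e,t)$, which suffices. The case $e=0$ is symmetric. For $e,e'\ge1$, take $x\in\Gamma_j(e+e',t+t')$. By (\ref{lift}) and by (\ref{two}) for $j+1$, we may again assume that $x$ vanishes on $Y_{j+1}$. Then
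\begin{align*}
x&\in f_{j+1}\Gamma_j(e+e'-1,t+t'-d_{j+1})\\
&=\Gamma_j(e,t)\cdot f_{j+1}\Gamma_j(e'-1,t'-d_{j+1})\subseteq\Gamma_j(e,t)\cdot\Gamma_j(e',t').
\end{align*}
This completes the induction.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{CM}
Let $Z\subset X$ be a local complete intersection of pure codimension $r\ge1$ with finitely many singular points, cut out by forms of degrees $d_1\ge\cdots\ge d_s$. Let $e>0$ and $t\ge ed_1+\max\{\theta,1\}$, with $\theta$ as in (\ref{theta}). Then $\dte$ is normally generated, and $H^i(\tx,h\dte)=0$ for all $i>0$ and $h>0$. The variety $\vte$ is arithmetically Cohen-Macaulay if and only if $H^i(X,\calo_X)=0$ for $0<i<n$.
\end{thm}

\begin{proof}
For $h\ge1$ we have $ht-hed_1\ge\max\{\theta,1\}$. So $H^0(\dte)\otimes H^0(h\dte)\to H^0((h+1)\dte)$ is onto by Proposition \ref{normal}, and $\dte$ is normally generated. The same inequality gives $ht>\kappa+\sigma+(he-1)d_1$. Hence $h\dte$ has no higher cohomology, by Lemma \ref{vanishing} with $j=0$.

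Next let $h\ge1$ and $i<n$, and put $e'=he-r+1$. By Serre duality, $H^i(\tx,-h\dte)$ is dual to
\[ H^{n-i}\big(\tx,\pi^*(K_X+htH)-e'E\big). \]
If $e'\le0$, this group is $H^{n-i}(X,K_X+htH)=0$, by (\ref{push}) and Kodaira's theorem. If $e'\ge1$, then
\[ ht>hed_1=rd_1+(e'-1)d_1\ge\sigma+(e'-1)d_1, \]
and the group vanishes by Lemma \ref{vanishing} with $j=0$ and $B=K_X+htH$.

The only groups left to consider are $H^i(\tx,\calo_{\tx})$ for $0<i<n$. By (\ref{push}), they equal $H^i(X,\calo_X)$.
\end{proof}

\begin{cor}\label{pn}
Let $X=\pp^n$, $e>0$ and $t>ed_1$. Then $\vte$ is arithmetically Cohen-Macaulay if $t\ge ed_1+d_2+\cdots+d_r-r$. When $\dim Z>0$, it is enough that $t\ge ed_1+d_2+\cdots+d_r-r-1$.
\end{cor}

\begin{proof}
Take $\kappa=-n-1$. Then $\kappa+n<0$, while $\kappa+\mu$ equals $-r$ if $m=0$ and $-r-1$ if $m>0$.
\end{proof}

\begin{remark}
If $R$ is Gorenstein, one can take $\kappa$ to be its $a$-invariant. For any $X$, one can take $\kappa=\deg X-n-2$, since $(\deg X-n-2)H-K_X$ is base point free \cite{bm}. So Theorem \ref{CM} gives a bound in terms of $n$, $\deg X$, $e$ and $d_1,\ldots,d_r$ alone.
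\end{remark}

\begin{remark}
As in \cite{ha}, the variety $\vte$ is defined by the complete linear system. Its coordinate ring is $k[(I^e)_t]$ whenever $(I^e)_t=H^0(X,\ti^e(t))$, for example when $X=\pp^n$ and $e=1$. For a particular ideal whose powers are well understood, the constants of \cite{ha,ht} can be smaller than $\theta$. The optimality discussed below refers to bounds in terms of the degrees.
\end{remark}

\section{Optimality and regularity}

We keep the notation of Section 1. For $X=\pp^n$, the failure of the Cohen-Macaulay property in the next statement is due to \cite{chtv}.

\begin{pro}\label{sharp}
Suppose that $K_X=\kappa H$, and that $Z$ is a nonsingular complete intersection in $X$ of $r\ge2$ forms of degrees $d_1\ge\cdots\ge d_r$. Let $e>0$.
\begin{enumerate}
\item If $t\le ed_1$, then $\dte$ is not ample.
\item If $t=ed_1+d_2+\cdots+d_r+\kappa>ed_1$, then $\vte$ is not arithmetically Cohen-Macaulay.
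\end{enumerate}
Consequently, if $\dim Z\le1$, and either $d_2\ge2$ or $X=\pp^n$, the bound of Theorem \ref{CM} cannot be lowered.
\end{pro}

\begin{proof}
{\bf (1)} On the subscheme $g_2=\cdots=g_r=0$ of $X$, which has dimension $m+1$, the center $Z$ is the Cartier divisor $g_1=0$. This subscheme is therefore isomorphic to its strict transform, and $\dte$ restricts on it to $(t-ed_1)H$.

{\bf (2)} By \cite{be} (see also \cite[\S2.1]{ehl}), there is a resolution
\[ 0\to F_{r-1}\to\cdots\to F_0\to\ti^e\to0, \]
in which $F_i$ is a sum of line bundles $\calo_X(-b)$, and the largest $b$ that occurs is $ed_1+d_2+\cdots+d_{i+1}$. For $i<r-1$, the bundle $F_i(t)$ has no higher cohomology, by Kodaira's theorem. The bundle $F_{r-1}(t)$ has $\calo_X(K_X)$ as a summand. Hence
\[ H^{m+1}(\tx,\dte)=H^{m+1}(X,\ti^e(t))\simeq H^n(X,F_{r-1}(t))\ne0, \]
and $0<m+1<n$.

Under the hypotheses of the last assertion, $\max\{\theta,1\}-1=\max\{\kappa+d_2+\cdots+d_r,\,0\}$. So (1) or (2) applies to $t=ed_1+\max\{\theta,1\}-1$.
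\end{proof}

Nonsingular complete intersections of any degrees $d_1,\ldots,d_r$ exist in $\pp^r$ and in $\pp^{r+1}$. Thus both bounds of Corollary \ref{pn} are optimal for all $r\ge2$, all $e$ and all degrees.

For a surface, Corollary \ref{pn} exceeds the complete intersection bound (\ref{ci}) by one. To see that this is unavoidable, we use a known example. Horrocks and Mumford \cite{hm} constructed nonsingular abelian surfaces $A\subset\pp^4$ of degree $10$. As observed by Ellingsrud and Peskine, a general such $A$ is linked by two quintics to a nonsingular surface $Z$ of degree $15$. That is, $A\cup Z$ is the complete intersection of two quintics (see \cite{aure,adhpr}).

\begin{thm}\label{HM}
This surface $Z\subset\pp^4$ is cut out by three quintics. For $e>0$ and $t>5e$, the variety $\vte$ is arithmetically Cohen-Macaulay if and only if $t\ge5e+2$. In particular, the conditions $t>ed_1$ and (\ref{ci}), which here read $t\ge5e+1$, are not sufficient for any $e$.
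\end{thm}

\begin{proof}
Let $C=A\cup Z$ be defined by the quintics $f_1,f_2$. We have $\omega_C=\calo_C(5)$ and $\omega_A=\calo_A$, so linkage \cite{ps} gives
\begin{equation}\label{link}
\ti/\ti_C\simeq\omega_A\otimes\omega_C^{-1}=\calo_A(-5).
\end{equation}
Since $H^1(\ti_C(5))=0$, the section $1$ of $\calo_A$ lifts to a quintic, which generates $\ti$ together with $f_1$ and $f_2$. Corollary \ref{pn} now shows that $\vte$ is arithmetically Cohen-Macaulay for $t\ge5e+2$.

Put $D=5E_0-E=-K_{\tx}$ and $L=\cd_{e,5e+1}=E_0+eD$. We show that $L$ is not normally generated. As $Z$ is nonsingular, $\tx=\pp(\ti)$. So the zero scheme $T$ of the sections $f_1,f_2$ of $D$ is $\pp(\ti/\ti_C)$. By (\ref{link}), $\pi$ maps $T$ isomorphically onto $A$, and $D|_T$ is trivial. Thus $L|_T=\calo_A(1)$, and we have an exact Koszul complex
\[ 0\to\calo_{\tx}(2L-2D)\to\calo_{\tx}(2L-D)^{\oplus2}\to\calo_{\tx}(2L)\to\calo_A(2)\to0. \]
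For $j=1,2$, the divisor $2L-jD-K_{\tx}=2E_0+(2e+1-j)D$ is ample. By Kodaira's theorem, the map $H^0(\tx,2L)\to H^0(A,\calo_A(2))$ is therefore onto.

If $L$ were normally generated, then $\sym^2H^0(A,\calo_A(1))\to H^0(A,\calo_A(2))$ would be onto as well. But Riemann-Roch gives $h^0(A,\calo_A(j))=5j^2$ for $j>0$, so these spaces have dimensions $15$ and $20$.
\end{proof}

\begin{remark}
By (\ref{link}), $I/(f_1,f_2)\simeq\bigoplus_jH^0(A,\calo_A(j-5))$. The same dimension count shows that $I$ has a minimal generator of degree $7$. So for this surface, the theorems of \cite{ha,ht} apply only to values $t>7e$, while Corollary \ref{pn} gives the exact range.
\end{remark}

Let $\cj_{e,t}$ be the ideal sheaf of $\vte$ in its ambient projective space. The upper bound of \cite[Theorem 0.2]{ha} for its Castelnuovo-Mumford regularity extends to our range.

\begin{thm}\label{reg}
For $e>0$ and $t\ge ed_1+\max\{\theta,1\}$, we have $\reg\cj_{e,t}\le n+2$. Equality holds if and only if $H^0(X,K_X)\ne0$.
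\end{thm}

\begin{proof}
By Theorem \ref{CM}, $H^1(\cj_{e,t}(q))=0$ for all $q\ge0$. So $\cj_{e,t}$ is $(q+1)$-regular if and only if $H^i(\tx,(q-i)\dte)=0$ for $1\le i\le n$. By the same theorem, this holds for $q=n+1$. For $q=n$, the only group that can be nonzero is $H^n(\tx,\calo_{\tx})=H^n(X,\calo_X)$, which is dual to $H^0(X,K_X)$.
\end{proof}

\begin{remark}\label{final}
Let $X=\pp^n$, let $Z$ be nonsingular, and let $J=(g_1,\ldots,g_s)$. By \cite[Theorem A]{ehl}, $J^a$ agrees with its saturation in degrees at least $ad_1+d_2+\cdots+d_{n+1}-n$, where $d_i=0$ for $i>s$. Apply this with $a=he$ and $h\ge2$, and use \cite{bel} for the higher cohomology. One finds that $\vte$ is arithmetically Cohen-Macaulay when
\[ t-ed_1\ge\max\Big\{1,\ d_2+\cdots+d_r-n,\ \tfrac12(d_2+\cdots+d_{n+1}-n)\Big\}. \]
This is the bound mentioned in the introduction. In large codimension its last term can be redundant. Then (\ref{ci}) suffices, which for $\dim Z\ge2$ is a smaller bound than that of Corollary \ref{pn}.

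To describe what remains open, let $\eta(m)$ be the least integer such that $t>ed_1$ and
\[ t\ge ed_1+d_2+\cdots+d_r-n+\eta(m) \]
imply that $\vte$ is arithmetically Cohen-Macaulay, for all $e>0$, all $n$ and all nonsingular $Z\subset\pp^n$ of pure dimension $m$. We have proved that $\eta(0)=\eta(1)=0$, that $\eta(2)=1$, and that $0\le\eta(m)\le m-1$ for $m\ge3$. We do not know the exact value of $\eta(m)$ for $m\ge3$.
\end{remark}

\end{document}
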